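\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\FM}{\mathrm{Gr}^{\mathrm{FM}}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Nonreducedness via a change of coordinate]{Nonreducedness of Finkelberg-Mirkovi\'c Schubert schemes via a change of coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Besson, Hong and Yu proved that a Finkelberg-Mirkovi\'c (FM) Schubert scheme has an extra tangent direction, and so is nonreduced, whenever its coweight $\lambda$ belongs to a $\theta$-minimal pair $(\lambda,\mu)$. We give a short proof that is uniform in the simple group. The substitution $t\mapsto t+t^{\la\lambda,\theta\ra}$ fixes the Schubert variety pointwise, but it moves a tangent vector of the FM scheme. The proof uses neither representations of affine Lie algebras nor diagram folding.
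\end{abstract}
\maketitle

\section{Introduction}

Fix a simple complex algebraic group $G$ with Lie algebra $\g$, a maximal torus $T$ and a Borel subgroup containing $T$. Each coweight $\nu\in X_*(T)$ gives a point $e_\nu$ of the affine Grassmannian $\Gr_G=LG/L^+G$. For dominant $\lambda$, the closure of $L^+G\cdot e_\lambda$, with its reduced structure, is the spherical Schubert variety $\Gr_{\preceq\lambda}$.

By bounding the poles of a loop in every irreducible representation, Finkelberg and Mirkovi\'c \cite{FM} defined a closed subscheme $\FM_{\preceq\lambda}\subset\Gr_G$ with the same points as $\Gr_{\preceq\lambda}$. This \emph{FM Schubert scheme} was conjectured to be reduced \cite{KWWY,KMW}, and Kamnitzer, Muthiah, Weekes and Yacobi \cite{KMWY} confirmed this for $\mathrm{SL}_n$. Besson, Hong and Yu found counterexamples in types $E_6$, $E_7$ and $E_8$ in \cite{BHY1}. In \cite{BHY2} they gave a numerical criterion that produces counterexamples in all types except $A$ and $C$. This note gives an elementary proof of their criterion.

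Write $\theta$ for the highest root, $\alpha_i^\vee$ for the simple coroots and $X_*(T)^+$ for the set of dominant coweights. The relation $\mu\preceq\lambda$ means that
\[
\lambda-\mu=\sum_i a_i\alpha_i^\vee\qquad\text{with all } a_i\in\Z_{\geq0}.
\]
Following \cite{BHY2}, such a pair $(\lambda,\mu)$ of dominant coweights is called \emph{$\theta$-minimal} if
\[
1\leq\la\lambda-\mu,\theta\ra\leq\min_i a_i .
\]

\begin{introtheorem}[Theorem \ref{thm:main}]\label{thm:A}
If $(\lambda,\mu)$ is $\theta$-minimal, then
\[
T_{e_\mu}\Gr_{\preceq\lambda}\subsetneq T_{e_\mu}\FM_{\preceq\lambda},
\]
and $\FM_{\preceq\lambda}$ is nonreduced.
\end{introtheorem}

This is the main theorem of \cite{BHY2}, stated there as Theorem~3.14 for adjoint $G$. The difficult part is to show that a given vector is \emph{not} tangent to the Schubert variety. In \cite{BHY2}, the affine Borel-Weil theorem and Polo's criterion turn this into a question about a Demazure module. For simply-laced groups that question is settled with the Frenkel-Kac construction and the Segal-Sugawara operators, and the other groups are reached by folding. We replace all of these steps with the following statement, whose proof takes one paragraph.

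\begin{introtheorem}[Theorem \ref{thm:fixed}]\label{thm:B}
Let $\lambda$ be a nonzero dominant coweight and put $N=\la\lambda,\theta\ra$. The automorphism of $\Gr_G$ induced by $t\mapsto t+t^N$ is the identity on $\Gr_{\preceq\lambda}$.
\end{introtheorem}

Here is how Theorem~\ref{thm:A} follows. Put $q=\la\lambda-\mu,\theta\ra$ and let $x_\theta$ be a highest root vector. Counting poles shows that $x_\theta t^{-q}$ is tangent to $\FM_{\preceq\lambda}$ at $e_\mu$. The substitution changes $x_\theta t^{-q}$ by a series whose leading term is a nonzero multiple of
\[
x_\theta t^{N-1-q}=x_\theta t^{\la\mu,\theta\ra-1}.
\]
This is not zero in $T_{e_\mu}\Gr_G$. So the vector moves, and by Theorem~\ref{thm:B} it is not tangent to $\Gr_{\preceq\lambda}$.

The vector $x_\theta t^{-q}$ is the one chosen in \cite{BHY2}, and our pole count is the easy direction of \cite[Proposition~3.10]{BHY2}, which extends \cite[Theorem~4.5]{BHY1}. Theorem~\ref{thm:B} was suggested by \cite[Theorem~2.4]{BHY2}. That result says, for simply-laced $G$, that the Segal-Sugawara operators $L_k$ with $k\geq\max(N-1,1)$ kill the level one Demazure module of $\lambda$. Since $L_{N-1}$ represents the vector field $-t^N\partial_t$, Theorem~\ref{thm:B} is a geometric counterpart of it. The action of coordinate changes on $\Gr_G$ is classical (see \cite{BD}), as is the fact that a deep enough congruence subgroup fixes a Schubert variety. Our contribution is to carry out the argument on $\Gr_G$ itself, where these two facts suffice. Earlier direct upper bounds on $T_{e_\mu}\Gr_{\preceq\lambda}$ were obtained from the adjoint representation by Booher and Levin \cite[\S5.1]{BL}, and from the FM conditions by Kisin, Pappas and Zhou \cite[\S4]{KPZ}.

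Sections~\ref{sec:coord} and~\ref{sec:FM} contain the whole proof of Theorem~\ref{thm:A} and use no result of \cite{BHY1,BHY2}. Section~\ref{sec:examples} is a supplement on examples. In it we also reprove, without vertex operators, the type $D$ theorem of \cite{BHY2} on tangent spaces at the base point.

\section{Schubert varieties and coordinate changes}\label{sec:coord}

In this section we prove Theorem~\ref{thm:B} and use it to exclude vectors from the tangent spaces of $\Gr_{\preceq\lambda}$. The group $G$ may have any isogeny type.

\subsection{The affine Grassmannian and its tangent vectors}

Put $\cO=\C[[t]]$, and choose a root vector $x_\alpha\in\g$ for each root $\alpha$. For a $\C$-algebra $R$ we have $LG(R)=G(R((t)))$ and $L^+G(R)=G(R[[t]])$. We write $e$ for the base point of $\Gr_G$, so that $e_\nu=t^\nu e$.

We use three standard facts, valid for all connected reductive groups \cite[\S\S1.2, 1.3, 2.1]{Zhu}. The quotient $\Gr_G$ is an ind-projective ind-scheme, and in particular it is separated. The set $\Gr_G(\C)$ is the disjoint union of the orbits $G(\cO)e_\nu$ with $\nu$ dominant. Such an orbit lies in $\Gr_{\preceq\lambda}$ exactly when $\nu\preceq\lambda$.

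Tangent vectors are points with values in $\C[\epsilon]$, where $\epsilon^2=0$. For $X\in\g((t))$, set
\[
[X]_\mu:=(1+\epsilon X)e_\mu\in T_{e_\mu}\Gr_G .
\]
This is linear in $X$. As the stabilizer of $e_\mu$ is $t^\mu L^+G\,t^{-\mu}$, we have
\begin{equation}\label{eq:zero}
[X]_\mu=0\iff \Ad_{t^{-\mu}}X\in\g[[t]].
\end{equation}

\subsection{A coordinate change fixing the Schubert variety}

For $N\geq1$, the element $u=1+t^{N-1}$ is a unit of $\cO$. The substitution
\[
\sigma_N\colon t\longmapsto tu=t+t^N
\]
is therefore an automorphism of $R[[t]]$ and of $R((t))$, natural in $R$. It induces an automorphism of $LG$ preserving $L^+G$, and hence an automorphism of $\Gr_G$. We denote all of these by $\sigma_N$. For any coweight $\nu$ we have $\sigma_N(t^\nu)=t^\nu\nu(u)$ with $\nu(u)\in T(\cO)$. Thus
\begin{equation}\label{eq:sigma}
\sigma_N(e_\nu)=e_\nu,\qquad \sigma_N[X]_\nu=[\sigma_NX]_\nu .
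\end{equation}

\begin{theorem}\label{thm:fixed}
Let $0\neq\lambda\in X_*(T)^+$ and $N=\la\lambda,\theta\ra$. Then $\sigma_N$ restricts to the identity morphism of $\Gr_{\preceq\lambda}$. In particular, it fixes every tangent vector of $\Gr_{\preceq\lambda}$.
\end{theorem}

\begin{proof}
Let $g\in G(\cO)$ and put $h=g^{-1}\sigma_N(g)$. Since $\sigma_N$ is the identity on $\cO/t^N\cO$, we have $h\equiv1\pmod{t^N}$. As $\cO$ is local, $h$ is an $\cO$-point of the open cell $U^-TU$ of $G$. It is therefore a product of an element of $T(\cO)$ and of root elements $\exp(f_\alpha x_\alpha)$ with $f_\alpha\in t^N\cO$. Every factor fixes $e_\lambda$, because $\la\lambda,\alpha\ra\leq N$ for every root $\alpha$, and so
\[
t^{-\lambda}\exp(f_\alpha x_\alpha)\,t^{\lambda}=\exp\bigl(t^{-\la\lambda,\alpha\ra}f_\alpha x_\alpha\bigr)\in G(\cO).
\]
By \eqref{eq:sigma}, we get $\sigma_N(ge_\lambda)=ghe_\lambda=ge_\lambda$. Thus $\sigma_N$ agrees with the identity on a dense set of closed points of $\Gr_{\preceq\lambda}$. Since $\Gr_{\preceq\lambda}$ is reduced and $\Gr_G$ is separated, the two morphisms agree on $\Gr_{\preceq\lambda}$.
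\end{proof}

\begin{proposition}\label{prop:not}
Let $\mu\preceq\lambda$ be dominant, and suppose that $q:=\la\lambda-\mu,\theta\ra\geq1$. Then $[x_\theta t^{-q}]_\mu\notin T_{e_\mu}\Gr_{\preceq\lambda}$.
\end{proposition}

\begin{proof}
Put $X=x_\theta t^{-q}$ and $N=\la\lambda,\theta\ra=q+\la\mu,\theta\ra$. Then
\begin{equation}\label{eq:key}
\Ad_{t^{-\mu}}(\sigma_NX-X)=\frac{(1+t^{N-1})^{-q}-1}{t^{N}}\;x_\theta .
\end{equation}
The coefficient of $t^{-1}$ in this fraction is $-q$ if $N\geq2$, and $2^{-q}-1$ if $N=1$. It is nonzero in both cases. By \eqref{eq:zero} and \eqref{eq:sigma}, $\sigma_N$ does not fix $[X]_\mu$. Now apply Theorem~\ref{thm:fixed}.
\end{proof}

\section{The $\theta$-minimality criterion}\label{sec:FM}

In this section we recall the FM Schubert scheme, check that the vector of Proposition~\ref{prop:not} is tangent to it, and deduce Theorem~\ref{thm:A}.

\subsection{FM Schubert schemes}

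We use the definition in \cite[\S3.1]{BHY2}. Choose a $z$-extension $p\colon G'\to G$, that is, a central extension by a torus such that the derived group of $G'$ is simply-connected. Put $T'=p^{-1}(T)$ and choose a lift $\lambda'\in X_*(T')$ of $\lambda\in X_*(T)^+$. If $G$ is simply-connected, one may take $G'=G$. We regard $\g$ as the derived subalgebra of $\operatorname{Lie}G'$, and the $\alpha_i^\vee$ as the simple coroots of $G'$.

For $\eta\in X^*(T')^+$, let $V_\eta$ be the irreducible $G'$-module of highest weight $\eta$, and put $L^0_{\eta,R}=V_\eta\otimes R[[t]]$. Consider the following conditions on $g\in G'(R((t)))$:
\begin{equation}\label{eq:FM}
g^{-1}L^0_{\eta,R}\subseteq t^{-\la\lambda',\eta\ra}L^0_{\eta,R}\qquad\text{for all }\eta\in X^*(T')^+ .
\end{equation}
They depend only on the point $ge$, and they define a closed subscheme of finite type of $\Gr_{G'}$ (see \cite[\S2.3]{KMW} and \cite[Remark~2.1.7]{Zhu}). Its schematic image in $\Gr_G$ is $\FM_{\preceq\lambda}$. Our arguments apply to every choice of $G'$ and $\lambda'$, so we do not need to know that the image is independent of these choices.

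For dominant $\nu'\in X_*(T')$, the largest value of $\nu'$ on the weights of $V_\eta$ is $\la\nu',\eta\ra$. Hence, for $m\in\Z$ and $R\neq0$,
\begin{equation}\label{eq:pole}
t^{-\nu'}L^0_{\eta,R}\subseteq t^{-m}L^0_{\eta,R}\iff \la\nu',\eta\ra\leq m .
\end{equation}
The next lemma is well known.

\begin{lemma}\label{lem:red}
The reduced subscheme of $\FM_{\preceq\lambda}$ is $\Gr_{\preceq\lambda}$.
\end{lemma}

\begin{proof}
Let $\nu'$ be dominant. By \eqref{eq:pole}, an element of $G'(\cO)t^{\nu'}$ satisfies \eqref{eq:FM} exactly when $\la\lambda'-\nu',\eta\ra\geq0$ for all dominant $\eta$. This says that $\lambda'-\nu'$ is a nonnegative rational combination of simple coroots. The coefficients are then integers, because the derived group of $G'$ is simply-connected. So the condition is $\nu'\preceq\lambda'$. The map $p$ sends these $\nu'$ onto the dominant $\nu\preceq\lambda$, and hence the image in $\Gr_G$ is the closed set $\Gr_{\preceq\lambda}$.
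\end{proof}

\subsection{Tangent vectors of FM Schubert schemes}

Let $\mu\preceq\lambda$ be dominant coweights, with $\lambda-\mu=\sum_i a_i\alpha_i^\vee$.

\begin{proposition}\label{prop:in}
If $1\leq q\leq\min_i a_i$, then $[xt^{-q}]_\mu\in T_{e_\mu}\FM_{\preceq\lambda}$ for every $x\in\g$.
\end{proposition}

\begin{proof}
The coweight $\mu'=\lambda'-\sum_i a_i\alpha_i^\vee$ is a dominant lift of $\mu$. It suffices to check \eqref{eq:FM} for $R=\C[\epsilon]$ and $g=(1+\epsilon xt^{-q})t^{\mu'}$, since $p(g)e=[xt^{-q}]_\mu$. We have
\[
g^{-1}=t^{-\mu'}(1-\epsilon xt^{-q}),\qquad
\la\lambda',\eta\ra=\la\mu',\eta\ra+\sum_i a_i\la\alpha_i^\vee,\eta\ra .
\]
If every $\la\alpha_i^\vee,\eta\ra$ is zero, then $x$ acts by zero on $V_\eta$, and the inclusion follows from \eqref{eq:pole}. Otherwise $\la\lambda',\eta\ra\geq\la\mu',\eta\ra+q$, and \eqref{eq:pole} gives
\[
g^{-1}L^0_{\eta,R}\subseteq t^{-q}\,t^{-\mu'}L^0_{\eta,R}\subseteq t^{-\la\lambda',\eta\ra}L^0_{\eta,R}.\qedhere
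\]
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $G$ be a simple algebraic group over $\C$, and let $(\lambda,\mu)$ be a $\theta$-minimal pair. Then $T_{e_\mu}\Gr_{\preceq\lambda}\subsetneq T_{e_\mu}\FM_{\preceq\lambda}$, and $\FM_{\preceq\lambda}$ is nonreduced at $e_\mu$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:red} gives the inclusion. Put $q=\la\lambda-\mu,\theta\ra$, so that $1\leq q\leq\min_i a_i$. The vector $[x_\theta t^{-q}]_\mu$ lies in the second space by Proposition~\ref{prop:in}, and not in the first by Proposition~\ref{prop:not}. Thus $\FM_{\preceq\lambda}$ differs from its reduced subscheme in every neighborhood of $e_\mu$.
\end{proof}

\begin{remark}
Formula \eqref{eq:key} remains true if $x_\theta$ is replaced by any $x\in\g$ with $\Ad_{t^\mu}x=t^{\la\mu,\theta\ra}x$. So $x\mapsto[xt^{-q}]_\mu$ embeds the space of such $x$ in $T_{e_\mu}\FM_{\preceq\lambda}/T_{e_\mu}\Gr_{\preceq\lambda}$. When $\mu=0$, this quotient therefore has dimension at least $\dim G$. The three examples of \cite{BHY1} attain this bound.
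\end{remark}

\section{Examples}\label{sec:examples}

In this section we give two illustrations of the criterion, both due to \cite{BHY2}. We use Bourbaki numbering.

\subsection{Existence of $\theta$-minimal pairs}

Suppose that $G$ is not of type $A$ or $C$, where $B_2$ is counted as $C_2$. Then $\theta$ is a fundamental weight, so $\la\sum_i\alpha_i^\vee,\theta\ra=1$. If $\lambda$ and $\mu=\lambda-\sum_i\alpha_i^\vee$ are both dominant, they form a $\theta$-minimal pair. Hence $\FM_{\preceq\lambda}$ is nonreduced for all $\lambda$ far enough from the walls of the dominant chamber. The full list of coweights $\lambda$ to which the criterion applies is given in \cite[Theorem~4.3]{BHY2}. It is obtained there by root system combinatorics, which we do not repeat.

\subsection{The base point in type $D$}

The next statement is the simply-connected form of \cite[Theorem~4.11]{BHY2}. It shows that the tangent space at $e$ can miss nonreducedness. We keep the two roots used in the original proof, and replace its Frenkel-Kac computation with a pair of tangent curves.

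\begin{proposition}
Let $G=\mathrm{Spin}_{2n}$ with $n\geq4$, and let $\lambda=2\theta^\vee-\alpha_2^\vee$. Then $(\lambda,\theta^\vee)$ is $\theta$-minimal, while
\[
T_e\Gr_{\preceq\lambda}=T_e\FM_{\preceq\lambda}=\g t^{-1}\oplus\g t^{-2}.
\]
\end{proposition}

\begin{proof}
In the usual coordinates $\lambda=(2,1,1,0,\dots,0)$, which is dominant. The root $\theta$ is the second fundamental weight, and $\theta^\vee$ has coefficients $(1,2,\dots,2,1,1)$ in the simple coroots. It follows that $(\lambda,\theta^\vee)$ is $\theta$-minimal and that the smallest simple-coroot coefficient of $\lambda$ is $2$. By \cite[Theorem~4.5]{BHY1}, for a simply-connected simple group one has $T_e\FM_{\preceq\lambda}=\bigoplus_{k=1}^m\g t^{-k}$, where $m$ is this smallest coefficient. The space $T_e\Gr_{\preceq\lambda}$ is $G$-stable and $\g$ is irreducible. So it remains to find nonzero vectors of $\g t^{-1}$ and of $\g t^{-2}$ in $T_e\Gr_{\preceq\lambda}$.

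The roots $\beta=\theta-\alpha_2$ and $\alpha_2$ form a base of a subsystem of type $A_2$. Let $\phi\colon\mathrm{SL}_3\to G$ be the corresponding homomorphism. Put $y=E_{12}+E_{23}$ and
\[
M(r,s)=1+r\,yt^{-1}+s\,y^2t^{-2}\in\mathrm{SL}_3(\C((t))).
\]
For $r\neq0$, the matrix $M(r,0)$ has a pole of order $1$, and its inverse $M(-r,r^2)$ has a pole of order $2$. So $M(r,0)$ and $M(r,r^2)$ lie in the $\mathrm{SL}_3(\cO)$-double cosets of the coweights $(2,-1,-1)$ and $(1,1,-2)$, respectively. Under $\phi$ these coweights become
\[
2\beta^\vee+\alpha_2^\vee=\lambda\qquad\text{and}\qquad\beta^\vee+2\alpha_2^\vee=(1,2,-1,0,\dots,0).
\]
The second is Weyl conjugate to $\lambda$ because $n\geq4$.

Define $F\colon\mathbb A^2\to\Gr_G$ by $F(r,s)=\phi(M(r,s))e$. We have shown that the closed subscheme $F^{-1}(\Gr_{\preceq\lambda})$ contains the line $s=0$ and the parabola $s=r^2$. Every element of its ideal is then divisible by $s(s-r^2)$, so its tangent space at the origin is all of $\C^2$. Applying $dF$ shows that $d\phi(y)t^{-1}$ and $d\phi(y^2)t^{-2}$ lie in $T_e\Gr_{\preceq\lambda}$.
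\end{proof}

\section*{Disclosure of AI use}
The arguments and the text of this note were produced by an AI model.

\begin{thebibliography}{KMWY}

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's integrable system and Hecke eigensheaves}, preprint.

\bibitem[BHY1]{BHY1} M.~Besson, J.~Hong and H.~Yu, \emph{Tangent spaces of spherical Schubert varieties and counterexamples to the reducedness conjecture}, arXiv:2603.17273.

\bibitem[BHY2]{BHY2} M.~Besson, J.~Hong and H.~Yu, \emph{Nonreduced Finkelberg-Mirkovi\'c Schubert schemes}, arXiv:2611.27130.

\bibitem[BL]{BL} J.~Booher and B.~Levin, \emph{$G$-valued crystalline deformation rings in the Fontaine-Laffaille range}, arXiv:2010.02328.

\bibitem[FM]{FM} M.~Finkelberg and I.~Mirkovi\'c, \emph{Semi-infinite flags. I. Case of global curve $\mathbb P^1$}, Amer. Math. Soc. Transl. Ser.~2 \textbf{194} (1999), 81--112.

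\bibitem[KMW]{KMW} J.~Kamnitzer, D.~Muthiah and A.~Weekes, \emph{On a reducedness conjecture for spherical Schubert varieties and slices in the affine Grassmannian}, Transform. Groups \textbf{23} (2018), 707--722; arXiv:1604.00053.

\bibitem[KMWY]{KMWY} J.~Kamnitzer, D.~Muthiah, A.~Weekes and O.~Yacobi, \emph{Reducedness of affine Grassmannian slices in type A}, Proc. Amer. Math. Soc. \textbf{146} (2018), 861--874; arXiv:1611.06775.

\bibitem[KWWY]{KWWY} J.~Kamnitzer, B.~Webster, A.~Weekes and O.~Yacobi, \emph{Yangians and quantizations of slices in the affine Grassmannian}, Algebra Number Theory \textbf{8} (2014), 857--893; arXiv:1209.0349.

\bibitem[KPZ]{KPZ} M.~Kisin, G.~Pappas and R.~Zhou, \emph{Integral models of Shimura varieties with parahoric level structure, II}, arXiv:2409.03689.

\bibitem[Zhu]{Zhu} X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, in: Geometry of moduli spaces and representation theory, IAS/Park City Math. Ser. \textbf{24}, Amer. Math. Soc., 2017, 59--154.

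\end{thebibliography}
\end{document}
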